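\documentclass[leqno,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\k}{\kappa}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The critical parameters of deficiency zero reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Singular perturbation reductions of a mass-action system start from special
parameters, called Tikhonov-Fenichel parameter values (TFPVs). Feliu, Walcher
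and Wiuf gave a sufficient condition for these in weakly reversible networks of
deficiency zero, and determined them for first order networks. For every network
of deficiency zero, we give a necessary and sufficient graphical condition for a
set of fast reactions to carry a TFPV, on the whole orthant as well as on
stoichiometric compatibility classes. The Zariski closure of the set of TFPVs is
an explicit finite union of linear subspaces, obtained by turning off reactions
and removing species. We also decide when a critical manifold attracts for all
rate parameters, and determine all TFPVs for two classes of systems of unbounded
deficiency. The classification is sharp in two respects: the linear structure
fails for reversible networks of deficiency one, and in deficiency zero, testing
a single parameter value is as hard as the existential theory of the reals.
\end{abstract}

\section{Introduction}

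When some reactions of a chemical network are much faster than others, or some
species are scarce, the concentrations may settle quickly on a manifold of low
dimension and then drift along it. The theorems of Tikhonov \cite{Tik} and
Fenichel \cite{Fen} turn this picture into a reduction of the differential
equations, as Heineken et al.\ \cite{HTA} showed for the Michaelis-Menten
mechanism. Before they can be applied, one has to know which parameters should
be small.

Goeke, Walcher and Zerz \cite{GWZ} formalized this question through
Tikhonov-Fenichel parameter values (TFPVs), the parameters at which there is a
linearly attracting manifold of stationary points of more than the generic
dimension. For small systems they can be computed by elimination. In the standard
biochemical examples, the Zariski closure $W_s$ of the set of TFPVs for
dimension $s$ was found to be a union of coordinate subspaces.

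Feliu, Walcher and Wiuf \cite{FWW} set out to explain this by the structure of
the network (see also \cite{FKW}). Their main result
\cite[Theorems 3.11, 3.12]{FWW} says that turning off reactions gives a TFPV if
the remaining fast subnetwork is complex balanced and has larger codimension. For
weakly reversible networks of deficiency zero, this means that the fast
subnetwork is weakly reversible and has more connected components. The condition
is not necessary, because it does not see critical manifolds in the boundary of
the orthant. For the reversible Michaelis-Menten network it finds two of the four
components of $W_3$. A description of all of $W_s$ is given in
\cite[Proposition 3.20]{FWW} for first order networks. On stoichiometric
compatibility classes, the general results
\cite[Proposition 4.11, Corollary 4.12]{FWW} give ``almost TFPVs'', for which
eigenvalue conditions remain to be checked.

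Our aim is to complete this theory for all networks of deficiency zero, with no
assumption on reversibility, on the order of the reactions, or on the position of
the critical manifold. The main result is Theorem~\ref{thm:main}. It says that a
fast subnetwork carries a TFPV exactly when it has a siphon of the right size
whose species can be cleared one after another, and whose removal leaves a weakly
reversible network. It lists the irreducible components of $W_s$, all of which
are linear. It also shows that the critical manifold attracts everywhere and for
all rate parameters exactly when a certain branching pattern is absent. The proof
goes through a formula for $W_s$ that holds for every network
(Theorem~\ref{thm:general}). The same method gives all TFPVs of enzymatic
modification networks (Theorem~\ref{thm:ptm}), and an exact criterion in place of
``almost TFPVs'' for complex balanced systems (Theorem~\ref{thm:scc}).

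One would like to drop the deficiency hypothesis, and to decide from the graph
whether each individual parameter value is a TFPV. We show that neither is
possible. There are reversible networks of deficiency one for which $W_s$ is not
a union of coordinate subspaces (Theorem~\ref{thm:one}). They have a continuum of
positive equilibria in a compatibility class, which answers the question of
Boros, Craciun and Yu \cite[Section 5]{BCY} about the least deficiency of such
weakly reversible systems; they gave an example of deficiency four. In
deficiency zero, branching can make the TFPV property depend on the rate
parameters in a computationally hard way (Theorem~\ref{thm:hard}).

Several of our tools are known. Siphons were brought to reaction networks in
\cite{ADS}. The block triangular form of the Jacobian at a boundary equilibrium
is standard in epidemiology \cite{vdDW}; see \cite{AAH} for networks. The graph
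$\Gamma$ below is used by Beldiman and Halanay \cite{BH} to study delayed loss of
stability. Our notions of clearable and branching sets are linearized relatives
of the drainable and self-replicable sets of \cite{DG}. Lemma~\ref{lem:matrix} is
modelled on extinction criteria for branching processes \cite{Har}, and the link
between autocatalysis and instability behind its part (b) is studied in
\cite{UN,JJ}.

Section~\ref{sec:prelim} fixes notation and recalls known results.
Section~\ref{sec:tfpv} contains the classification, and Section~\ref{sec:scc}
treats complex balanced systems on compatibility classes.
Section~\ref{sec:sharp} proves the two sharpness results.

\section{Preliminaries}\label{sec:prelim}

For $P\subseteq\{1,\dots,n\}$ we view $\R^P$ as a coordinate subspace of $\R^n$.
We write $x_P$ for the projection of $x$ to $\R^P$, and $\R^P_{>0}$ for the
non-negative vectors with support $P$. The unit vectors are $e_i$, their sum is
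$\one$, and inequalities between vectors hold entrywise. A bar denotes Zariski
closure. A digraph is \emph{weakly reversible} if each connected component is
strongly connected. Strongly connected components are called \emph{strong
components}; one is \emph{terminal} if no edge leaves it.

For a square matrix $M$, let $\nu(M)$ be the number of eigenvalues with negative
real part, counted with multiplicity. We often use two facts.
\begin{enumerate}
\item[(N1)] $\nu(M)$ does not decrease under small perturbations of $M$.
\item[(N2)] If $\im M\subseteq V$, then $M$ and $M|_V$ have the same non-zero
eigenvalues, with multiplicities, and their number is at most
$\rank M|_V\le\dim V$.
\end{enumerate}
A \emph{Metzler matrix} has non-negative off-diagonal entries. Its digraph has an
edge $j\to i$ if $i\ne j$ and $M_{ij}>0$. The next lemma is standard; see
\cite[Chapters 2, 6]{BP} and \cite[Lemmas 3.8, 3.9]{FWW}.

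\begin{lemma}\label{lem:metzler}
Let $M$ be a $p\times p$ Metzler matrix, and $\alpha(M)$ the largest real part of
an eigenvalue.
\begin{enumerate}[(a)]
\item $\alpha(M)$ is an eigenvalue, and $\alpha(M')\le\alpha(M)$ for each
principal submatrix $M'$. Moreover, $\alpha(M)<0$ if and only if $w^\top M<0$ for
some $w>0$.
\item If all column sums vanish and the digraph has $T$ terminal strong
components, then $\dim\ker M=T$ and $\nu(M)=p-T$. The kernel contains a positive
vector if and only if the digraph is weakly reversible.
\item If the digraph is strongly connected, and the column sums are non-positive
and not all zero, then $\nu(M)=p$.
\end{enumerate}
\end{lemma}

\subsection{Reaction networks}

A \emph{reaction network} on the species $X_1,\dots,X_n$ is a finite digraph
$G=(\Y,\cR)$ without loops, with complexes $\Y\subset\N_0^n$ and $m$ reactions.
We identify species with their indices. For $\k\in\R^m_{\ge0}$, the mass-action
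system is
\begin{equation}\label{eq:ode}
\dot x=h(x,\k)=\sum_{y\to y'\in\cR}\k_{y\to y'}\,x^y\,(y'-y),
\qquad x\in\R^n_{\ge0},
\end{equation}
and $J(x)$ denotes its Jacobian. The vectors $y'-y$ span the stoichiometric
subspace $S_G$, of codimension $s^*$. If $G$ has $d$ complexes and $r$ connected
components, its \emph{deficiency} is $d-r-\dim S_G$.

A \emph{subnetwork} $H$ arises by deleting reactions and keeping all complexes.
We identify it with its set of reactions, and write $\R^H\subseteq\R^m$ for the
corresponding coordinate subspace. The reactions with $\k_{y\to y'}>0$ form the
subnetwork $G(\k)$. A network is \emph{complex balanced} for given positive rate
parameters if, at some $x>0$, the total rate into each complex equals the total
rate out of it. We use the following classical results; see \cite{HJ},
\cite[Chapters 7, 15, 16]{Fei} and \cite[Subsection 3.3]{FWW}.

\begin{proposition}\label{prop:known}
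\begin{enumerate}[(a)]
\item A network is weakly reversible if and only if it is complex balanced for
some $\k>0$.
\item If $G$ is complex balanced for $\k$, then $z+S_G$ contains exactly one
positive stationary point $x$ for each $z>0$, and $\nu(J(x))=\dim S_G$.
\item Let $G$ have deficiency zero. Then so does every subgraph. For any $\k>0$,
there is a positive stationary point if and only if $G$ is weakly reversible, and
then $G$ is complex balanced for $\k$.
\end{enumerate}
\end{proposition}

\subsection{Tikhonov-Fenichel parameter values}

Fix $q$ independent linear forms $\phi=(\phi_1,\dots,\phi_q)$ that vanish on
$S_G$, and put
\[
U=\ker\phi,\qquad
\Omega_\theta=\{x\in\R^n_{\ge0}\mid\phi(x)=\theta\},\quad\theta\in\R^q .
\]
For $q=0$ there is no parameter $\theta$, and the state space is the whole
orthant, as in \cite[Section 3]{FWW}. For $q=s^*$ the $\Omega_\theta$ are the
stoichiometric compatibility classes (SCCs), as in \cite[Subsection 4.3]{FWW}.

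\begin{definition}\label{def:tfpv}
A stationary point $x\in\Omega_\theta$ of \eqref{eq:ode} is
\emph{$s$-attracting} if
\begin{enumerate}[(i)]
\item the set of stationary points in $\Omega_\theta$ has local dimension $s$ at
$x$;
\item $\nu(J(x))=\dim U-s$.
\end{enumerate}
For $s^*-q<s<n-q$, the pair $(\k,\theta)\in\R^m_{\ge0}\times\R^q$ is a \emph{TFPV
for dimension $s$} if such a point exists. The set of these pairs is $\Pi_s$, and
$W_s=\overline{\Pi_s}$. Whenever $\Pi_s$ or $W_s$ occurs, $s$ lies in this range.
\end{definition}

By (N2), condition (ii) gives $\rank J(x)|_U\ge\dim U-s$. The stationary points
in $x+U$ near $x$ therefore lie on a connected analytic manifold of dimension
$s$. So (ii) alone bounds the local dimension in (i) by $s$. If (i) holds too,
then $h$ vanishes on an open subset of this manifold, hence on all of it. This is
the \emph{critical manifold}, and Definition~\ref{def:tfpv} is the local form of
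conditions (i) and (ii') in \cite[Subsection 2.2]{FWW}.

\subsection{Siphons}

From now on, $Z$ is a possibly empty set of species and $P$ is its complement.
Let $\Y_P=\{y\in\Y\mid y_Z=0\}$. For a subnetwork $H$, let $H_P$ be the subgraph
of $H$ induced by $\Y_P$. We regard it as a network on the species $P$, with the
first integrals $\phi|_{\R^P}$. The set $Z$ is a \emph{siphon} of $H$ if no
reaction of $H$ leaves $\Y_P$. Put
\begin{equation}\label{eq:rho}
U_Z=\{u_Z\mid u\in U\},\qquad
\rho(Z)=\dim U_Z=\dim U-\dim(U\cap\R^P).
\end{equation}
Thus $|Z|-\rho(Z)$ counts the independent linear combinations of the $\phi_i$
that involve only species in $Z$. For $q=0$ we have $\rho(Z)=|Z|$.

\begin{definition}
A reaction $y\to y'$ is \emph{$Z$-linear with source $j\in Z$} if $y_Z=e_j$.
\begin{enumerate}[(a)]
\item $Z$ is \emph{clearable} in $H$ if there is a list of $\rho=\rho(Z)$
$Z$-linear reactions of $H$, with distinct sources $j_1,\dots,j_\rho$, such that
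the product of the $t$-th reaction contains none of the species $j_1,\dots,j_t$.
We call this a \emph{clearing list}.
\item The digraph $\Gamma(H,Z)$ on $Z$ has an edge $j\to i$, for $i\ne j$, if $i$
occurs in the product of a $Z$-linear reaction of $H$ with source $j$.
\item $Z$ is \emph{branching} in $H$ if some $Z$-linear reaction $y\to y'$ of $H$
satisfies $\sum_{i\in C}y'_i\ge2$, where $C$ is the strong component of its
source in $\Gamma(H,Z)$.
\end{enumerate}
\end{definition}

For $q=0$, clearability is tested greedily. Mark $j\in Z$ once it is the source
of a $Z$-linear reaction whose product contains no unmarked species of $Z$. Then
$Z$ is clearable if and only if all its species get marked.

\section{TFPVs for reaction networks}\label{sec:tfpv}

\subsection{Some properties of transversal matrices}

Fix $H$ and $Z$. Given weights $c_{y\to y'}\ge0$ on the $Z$-linear reactions of
$H$, define
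\[
M(c)=\sum_{y\to y'\ Z\text{-linear}}
c_{y\to y'}\,(y'-y)_Z\;y_Z^{\top}\ \in\R^{Z\times Z}.
\]
This is a Metzler matrix, with digraph $\Gamma(H,Z)$ when $c>0$. Its image lies
in $U_Z$, so it has at most $\rho(Z)$ non-zero eigenvalues. Hence, by (N1), the
condition $\nu(M(c))=\rho(Z)$ is open in $c$.

\begin{lemma}\label{lem:matrix}
The equality $\nu(M(c))=\rho(Z)$ holds
\begin{enumerate}[(a)]
\item for some $c>0$ if and only if $Z$ is clearable in $H$;
\item for all $c>0$ if and only if $Z$ is clearable and not branching in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\rho=\rho(Z)$; we may assume $\rho>0$. Given a clearing list, let
$c^0$ be $1$ on the list and $0$ elsewhere. Only the columns $j_1,\dots,j_\rho$
of $M(c^0)$ are non-zero, and the corresponding principal submatrix is triangular
with diagonal entries $-1$. So $\nu(M(c^0))=\rho$, and the same holds for
positive $c$ near $c^0$.

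Conversely, let $M=M(c)$ satisfy $\nu(M)=\rho$. All other eigenvalues are zero.
Hence $\alpha(M)\le0$, and the sum of the principal minors of order $\rho$, being
the product of the non-zero eigenvalues, is not zero. Choose $D\subseteq Z$ with
$|D|=\rho$ and $\det M_{DD}\neq0$. By Lemma~\ref{lem:metzler}(a), $\alpha(M_{DD})$
is a non-positive eigenvalue of $M_{DD}$. It is therefore negative, and
$w^\top M_{DD}<0$ for some $w\in\R^D_{>0}$. For $j\in D$ this reads
\[
\sum_{y\to y'\text{ with source }j}c_{y\to y'}\,(w\cdot y'_D-w_j)<0 .
\]
So some reaction with source $j$ has $w\cdot y'_D<w_j$, and each $i\in D$ in its
product has $w_i<w_j$. Choose one such reaction for each $j\in D$. Ordered by
non-increasing $w_j$, they form a clearing list.

(b) Suppose $Z$ is not branching, and let $c>0$. The matrix $M(c)$ is block
triangular, with one diagonal block for each strong component $C$ of
$\Gamma(H,Z)$. A reaction with source $j\in C$ contributes
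$c_{y\to y'}(\sum_{i\in C}y'_i-1)\le0$ to the $j$-th column sum of that block. By
Lemma~\ref{lem:metzler}(b,c), the block has $\nu=|C|-1$ if all these
contributions vanish, and $\nu=|C|$ otherwise. So $\nu(M(c))$ does not depend on
$c>0$, and (a) applies.

Now suppose a reaction with source $j$ has at least two molecules from the strong
component $C$ of $j$ in its product. Select it. For each $i\in C\setminus\{j\}$,
also select a reaction giving the first edge of a shortest path from $i$ to $j$.
Let $c^0$ be $1$ on the selected reactions and $0$ elsewhere. The columns of
$M(c^0)$ outside $C$ vanish, and $M(c^0)_{CC}=B-I$, where $B$ is a non-negative
integer matrix.

The row vectors $f_k=\one^\top B^k$ satisfy $f_1\ge f_0$, hence $f_{k+1}\ge f_k$
for all $k$. Also $(f_1)_j\ge2$, and $(f_{k+1})_i\ge(f_k)_{i'}$ if $i\to i'$ is
one of the chosen first edges. By induction on the distance to $j$, we get
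$f_{|C|}\ge2f_0$. So the spectral radius of $B$ exceeds $1$, and $M(c^0)$ has a
positive eigenvalue. For positive $c$ near $c^0$, one of the at most $\rho$
non-zero eigenvalues of $M(c)$ has positive real part, so $\nu(M(c))<\rho$.
\end{proof}

\subsection{General networks}

Let $H=G(\k)$, and let $x\in\R^P_{>0}$ be stationary. For $i\in Z$ we have
$0=h_i(x,\k)=\sum\k_{y\to y'}x^yy'_i$, the sum running over reactions with
$y\in\Y_P$. So $Z$ is a siphon of $H$.

For any siphon $Z$ of $H$, the restriction of \eqref{eq:ode} to $\R^P$ is the
system of $H_P$; let $J_P$ be its Jacobian. At $x\in\R^P_{>0}$ and for $j\in Z$,
the derivative $\partial x^y/\partial x_j$ equals $x_P^{y_P}$ if $y_Z=e_j$, and
vanishes otherwise. Therefore
\begin{equation}\label{eq:block}
J(x)=\begin{pmatrix}J_P(x)&*\\0&M(c(x,\k))\end{pmatrix},
\qquad c(x,\k)_{y\to y'}=\k_{y\to y'}\,x_P^{y_P}.
\end{equation}

\begin{proposition}\label{prop:face}
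Let $H=G(\k)$. Then $(\k,\theta)\in\Pi_s$ if and only if there are a siphon $Z$
of $H$ and a point $x\in\Omega_\theta\cap\R^P_{>0}$ such that
\begin{enumerate}
\item[\rm(F1)] $x$ is an $s$-attracting stationary point of $H_P$;
\item[\rm(F2)] $\nu(M(c(x,\k)))=\rho(Z)$.
\end{enumerate}
Every such $x$ is $s$-attracting for \eqref{eq:ode}.
\end{proposition}

\begin{proof}
If (F1) and (F2) hold, then $\nu(J(x))=\dim U-s$ by \eqref{eq:rho} and
\eqref{eq:block}. The local dimension of the stationary set in $\Omega_\theta$ is
then at most $s$, and it is at least $s$ by (F1).

Conversely, take a small ball around an $s$-attracting point. In it we have
$\nu(J)\ge\dim U-s$ by (N1), and the stationary points in $\Omega_\theta$ form a
semi-algebraic set of dimension $s$. Partition this set according to supports.
One piece, say with support $P$, has dimension $s$, and so contains a smooth
manifold of dimension $s$. Let $x$ be a point of this manifold. Then $Z$ is a
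siphon, and the tangent space at $x$ lies in $U\cap\R^P$ and in $\ker J_P(x)$.
As $\im J_P(x)\subseteq U\cap\R^P$, (N2) gives
\[
\nu(J_P(x))\le\dim(U\cap\R^P)-s,\qquad \nu(M(c(x,\k)))\le\rho(Z).
\]
The left-hand sides add up to $\nu(J(x))\ge\dim U-s$, and the right-hand sides to
$\dim U-s$. So equality holds in both, which gives (F1) and (F2).
\end{proof}

The rate parameters of the $Z$-linear reactions do not occur in $H_P$. Hence,
\emph{with the parameters of $H_P$ and the point $x$ fixed, $c(x,\k)$ can still
be given any positive value.} This lets us treat (F1) and (F2) separately.

Let $\cR_Z$ be the set of reactions of $G$ whose reactant contains a species of
$Z$. For a subnetwork $K$ of $G_P$, let
$\Pi_s^+(Z,K)\subseteq\R^K_{>0}\times\phi(\R^P)$ be the set of parameters for
which $K$ has an $s$-attracting point in $\Omega_\theta\cap\R^P_{>0}$.

\begin{theorem}\label{thm:general}
For every reaction network $G$,
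\[
W_s=\bigcup_{Z\text{ clearable in }G}\ \ \bigcup_{K\subseteq G_P}\
\R^{\cR_Z}\times\overline{\Pi_s^+(Z,K)},
\]
where in each term the rate parameters outside $\cR_Z\cup K$ are zero.
\end{theorem}

\begin{proof}
Let $(\k,\theta)\in\Pi_s$. Take $H$ and $Z$ from Proposition~\ref{prop:face}, and
put $K=H_P$. By Lemma~\ref{lem:matrix}(a), $Z$ is clearable in $H$, hence in $G$.
Since $Z$ is a siphon, $H\subseteq\cR_Z\cup K$. So $\Pi_s$ lies in the right-hand
side, which is Zariski closed.

Conversely, let $Z$ be clearable in $G$, let $K\subseteq G_P$, and put
$H=\cR_Z\cup K$. Then $Z$ is a siphon of $H$ with $H_P=K$. It is clearable in
$H$, because $H$ contains all $Z$-linear reactions. Fix $\pi\in\Pi^+_s(Z,K)$ and
a corresponding point $x$. By Lemma~\ref{lem:matrix}(a), (F2) holds on a
non-empty open subset of $\R^{\cR_Z}_{>0}$. Thus
$\R^{\cR_Z}\times\{\pi\}\subseteq W_s$. Now vary $\pi$ and take the closure.
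\end{proof}

So passing to the boundary contributes only coordinate factors to $W_s$. To
evaluate the other factors, put
\[
s(Z,K)=n-q-\rho(Z)-\dim S_K,\qquad
L(Z,K)=\R^{\cR_Z\cup K}\times\phi(\R^P).
\]
In chemical terms, $L(Z,K)$ is given by turning off the reactions outside
$\cR_Z\cup K$, and by setting to zero every conserved total that involves only
species of $Z$.

\begin{lemma}\label{lem:stable}
Let $K\subseteq G_P$ and $\k\in\R^K_{>0}$, and let $x\in\R^P_{>0}$ be a
stationary point of $K$ with $\nu(J_P(x))=\dim S_K$. Then $x$ is $s$-attracting
for $K$ exactly for $s=s(Z,K)$. For this $s$, we have
$\overline{\Pi_s^+(Z,K)}=\R^K\times\phi(\R^P)$.
\end{lemma}

\begin{proof}
Definition~\ref{def:tfpv}(ii) holds exactly for $s=s(Z,K)$. By (N2),
$J_P(x)|_{S_K}$ is invertible. So the vector field is a submersion
$x+(U\cap\R^P)\to S_K$ at $x$, which gives Definition~\ref{def:tfpv}(i). By the
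implicit function theorem, for all $(\k',z)\in\R^K\times\R^P$ near $(\k,x)$ there
is a stationary point in $z+S_K$ near $x$. It satisfies the same hypothesis, by
(N1) and (N2). Hence $\Pi^+_s(Z,K)$ contains all these pairs $(\k',\phi(z))$, and
so has non-empty interior in $\R^K\times\phi(\R^P)$.
\end{proof}

\subsection{Complex balancing, deficiency zero and TFPVs}

We begin with a sufficient condition in arbitrary deficiency. The case $q=0$,
$Z=\emptyset$ is \cite[Theorem 3.11]{FWW}.

\begin{theorem}\label{thm:cb}
Let $Z$ be a clearable siphon of a subnetwork $H$, let $H_P$ be weakly
reversible, and let $s=s(Z,H_P)$. Then $L(Z,H_P)\subseteq W_s$. If, moreover, $Z$
is not branching in $H$ and $\k\in\R^H_{>0}$ makes $H_P$ complex balanced, then
$(\k,\theta)\in\Pi_s$ for all $\theta\in\phi(\R^P_{>0})$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:known}(a), $H_P$ is complex balanced for some positive
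rate parameters. For any such parameters and any $\theta\in\phi(\R^P_{>0})$,
Proposition~\ref{prop:known}(b) gives a point of $\Omega_\theta$ to which
Lemma~\ref{lem:stable} applies. The first claim follows from
Theorem~\ref{thm:general}, and the second from Proposition~\ref{prop:face} and
Lemma~\ref{lem:matrix}(b).
\end{proof}

In deficiency zero there is a converse. Call a siphon $Z$ of $H$
\emph{$s$-admissible} if $Z$ is clearable in $H$, the network $H_P$ is weakly
reversible, and
\begin{equation}\label{eq:dim}
s=n-q-\rho(Z)-d_P+r_P .
\end{equation}
Here $d_P$ and $r_P$ count the complexes and the connected components of $H_P$,
isolated complexes included.

\begin{theorem}\label{thm:main}
Let $G$ be a reaction network of deficiency zero, and $H$ a subnetwork.
\begin{enumerate}[(a)]
\item There is a TFPV $(\k,\theta)$ for dimension $s$ with $G(\k)=H$ if and only
if $H$ has an $s$-admissible siphon.
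\item $W_s$ is the union of the linear subspaces $L(Z,K)$, where $Z$ is clearable
in $G$, the subnetwork $K\subseteq G_P$ is weakly reversible, and $s(Z,K)=s$. Its
irreducible components are the maximal ones among these. For $q=0$ they are
coordinate subspaces.
\item Let $Z$ be an $s$-admissible siphon of $H$. The stationary points in
$\R^P_{>0}$ are all $s$-attracting, for all $\k\in\R^H_{>0}$, if and only if $Z$
is not branching in $H$. In that case
$\R^H_{>0}\times\phi(\R^P_{>0})\subseteq\Pi_s$.
\item Suppose no $s$-admissible siphon of $H$ is branching, and let $G(\k)=H$.
Then $(\k,\theta)\in\Pi_s$ if and only if $\theta\in\phi(\R^P_{>0})$ for some
$s$-admissible siphon $Z$ of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K\subseteq G_P$. By Proposition~\ref{prop:known}(c), $K$ has deficiency
zero; in particular \eqref{eq:dim} means $s=s(Z,H_P)$. If $K$ is not weakly
reversible, it has no stationary point in $\R^P_{>0}$. If it is, then it is
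complex balanced for all positive rate parameters, and has a stationary point in
$\Omega_\theta\cap\R^P_{>0}$ exactly when $\theta\in\phi(\R^P_{>0})$. By
Proposition~\ref{prop:known}(b), Lemma~\ref{lem:stable} applies to every such
point.

Consequently, $\overline{\Pi_s^+(Z,K)}$ equals $\R^K\times\phi(\R^P)$ if $K$ is
weakly reversible with $s(Z,K)=s$, and is empty otherwise. So (b) follows from
Theorem~\ref{thm:general}. Moreover, Proposition~\ref{prop:face} and
Lemma~\ref{lem:matrix}(a) give the exact criterion
\begin{equation}\label{eq:exact}
(\k,\theta)\in\Pi_s\iff
\begin{array}{l}
G(\k)\text{ has an $s$-admissible siphon $Z$ such that (F2)}\\
\text{holds at some stationary point }x\in\Omega_\theta\cap\R^P_{>0}.
\end{array}
\end{equation}
For $s$-admissible $Z$, stationary points $x\in\R^P_{>0}$ exist and all satisfy
(F1). By \eqref{eq:block} and Proposition~\ref{prop:face}, such a point is
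$s$-attracting if and only if (F2) holds. Since $c(x,\k)$ takes all positive
values, (a) and (c) follow from the two parts of Lemma~\ref{lem:matrix}. Finally,
(d) follows from (c) and \eqref{eq:exact}.
\end{proof}

For $q=0$ and $Z=\emptyset$, part (c) is \cite[Theorem 3.12]{FWW}. In a first
order network nothing branches, and for $q=0$ the only possible admissible siphon
is the set of species outside the terminal strong components of $H$. This
recovers \cite[Proposition 3.20]{FWW}.

\begin{example}
Take the reversible Michaelis-Menten network
\[
X_1+X_2\xrightleftharpoons[\k_{-1}]{\k_1}X_3
\xrightleftharpoons[\k_{-2}]{\k_2}X_4+X_2
\]
on its SCCs, with $\theta_1=x_2+x_3$ and $\theta_2=x_1+x_3+x_4$. For $s=1$ we
need $\rho(Z)+\dim S_K=1$. Either $Z=\emptyset$ and $K$ is one reversible pair,
or $K$ has no reactions and $Z$ is a singleton or $\{2,3\}$. All these sets are
clearable, and $W_1$ has five components:
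\[
\begin{array}{c|c|c|c|c}
Z=\emptyset&Z=\emptyset&Z=\{2\}&Z=\{3\}&Z=\{2,3\}\\\hline
\k_1=\k_{-1}=0&\k_2=\k_{-2}=0&\k_{-1}=\k_2=0&\k_1=\k_{-2}=0&\theta_1=0
\end{array}
\]
The subspaces for $Z=\{1\}$ and $Z=\{4\}$ lie in the third one. This is the list
computed in \cite{GWZ}. For $q=0$, the first four are the components of $W_3$.
In \cite{FWW} the first two come from the main theorem, and the others from
separate calculations.
\end{example}

\subsection{TFPVs for modification networks}

In a \emph{modification network} the species are divided into enzymes, substrates
and intermediates, and each intermediate is assigned to one enzyme. The complexes
\emph{belonging to} an enzyme $E$ are its intermediates and the sums $E+X$ with
$X$ a substrate. Every reaction joins two complexes that belong to the same
enzyme. Multisite phosphorylation networks are of this type, so the deficiency is
unbounded. We use the linear structure observed by Thomson and Gunawardena
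\cite{TG}. For $K\subseteq G_P$, let $K^\flat$ be the digraph on the substrates
and intermediates in $P$ obtained by erasing the enzymes from the reactions
of $K$.

\begin{theorem}\label{thm:ptm}
Let $G$ be a modification network, and $q=0$. Then $\k\in\Pi_s$ if and only if
$H=G(\k)$ has a clearable siphon $Z$ such that $(H_P)^\flat$ is weakly reversible
and $s=a+r$. Here $a$ counts the enzymes in $P$, and $r$ the connected components
of $(H_P)^\flat$. In particular, $W_s$ is a union of coordinate subspaces.
\end{theorem}

\begin{proof}
Let $K\subseteq G_P$, with any positive rate parameters. Write $x=(\xi,z)$, where
$\xi$ collects the enzymes in $P$. Then $\dot z=A(\xi)z$, where for $\xi>0$ the
matrix $A(\xi)$ is Metzler with zero column sums and digraph $K^\flat$. Adding to
each enzyme its intermediates gives conserved totals $\eta=\xi+Tz$. So $x$ is
stationary if and only if $A(\xi)z=0$. By Lemma~\ref{lem:metzler}(b), positive
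stationary points exist if and only if $K^\flat$ is weakly reversible, and then
they form a manifold of dimension $a+r$. With Proposition~\ref{prop:face} and
Lemma~\ref{lem:matrix}(a), this proves necessity.

Let $K^\flat$ be weakly reversible. In the coordinates $(\eta,z)$ the system is
$\dot\eta=0$, $\dot z=A(\eta-Tz)z$. Hence
$\nu(J_P(\xi,0))=\nu(A(\xi))=|P|-a-r$ for $\xi>0$. If $(\xi,z)$ is a positive
stationary point, so is $(\xi,\varepsilon z)$, and for small $\varepsilon>0$
\[
|P|-a-r\le\nu(J_P(\xi,\varepsilon z))\le\dim S_K\le|P|-a-r .
\]
The last inequality holds because the entries of $\eta$ and the sums of $z$ over
the components of $K^\flat$ are $a+r$ independent linear forms vanishing on
$S_K$. So Lemma~\ref{lem:stable} gives (F1).

To obtain (F2) from Lemma~\ref{lem:matrix}(b), we show that $Z$ is not branching.
Otherwise, an enzyme $E$ and a substrate $X$ would lie in the same strong
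component of $\Gamma(H,Z)$. Let $Q$ consist of the substrates in $Z$ and of the
intermediates in $Z$ whose enzyme is in $P$. A $Z$-linear reaction with source in
$Q$ belongs to an enzyme in $P$, so no edge of $\Gamma(H,Z)$ leaves $Q$. As
$X\in Q$ and $E\notin Q$, this is a contradiction.

The last claim holds because $\Pi_s$ is a union of sets $\R^H_{>0}$.
\end{proof}

\section{Stoichiometry and TFPVs}\label{sec:scc}

If the fast system is complex balanced, then $\theta$ determines the siphon, and
the TFPV property reduces to counting strong components. No assumption on the
deficiency is needed, and $\k$ may be positive.

\begin{theorem}\label{thm:scc}
Let $H=G(\k)$ be complex balanced for $\k$, and let $\Omega_\theta\neq\emptyset$.
Let $Z$ be the set of species that vanish on all of $\Omega_\theta$. Then
$(\k,\theta)\in\Pi_s$ if and only if $s=\dim\Omega_\theta-\dim S_{H_P}$ and
$\Gamma(H,Z)$ has exactly $|Z|-\rho(Z)$ terminal strong components. In that case
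every stationary point in $\Omega_\theta\cap\R^P_{>0}$ is $s$-attracting.
\end{theorem}

\begin{proof}
By convexity, $\Omega_\theta$ contains a point $z\in\R^P_{>0}$, so
$\dim\Omega_\theta=\dim(U\cap\R^P)$. If $u\in U$ and $u_Z\ge0$, then
$z+\varepsilon u\in\Omega_\theta$ for small $\varepsilon>0$, whence $u_Z=0$. By
Stiemke's theorem of the alternative, some $w\in\R^Z_{>0}$ is orthogonal to
$U_Z$. This has two consequences.

First, $w\cdot y_Z$ is constant along reactions, so $\Y_P$ is a union of
connected components of $H$. Thus $Z$ is a siphon, and a complex balanced
equilibrium of $H$ projects to one of $H_P$. By Proposition~\ref{prop:known}(b)
and Lemma~\ref{lem:stable}, stationary points in $\Omega_\theta\cap\R^P_{>0}$
exist, and each satisfies (F1) exactly for $s=\dim\Omega_\theta-\dim S_{H_P}$.

Second, $\diag(w)M(c)\diag(w)^{-1}$ has zero column sums. By
Lemma~\ref{lem:metzler}(b), (F2) is equivalent to the stated condition on
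$\Gamma(H,Z)$.

It remains to show that no other siphon can occur in
Proposition~\ref{prop:face}. Suppose a siphon $Z'$, with complement $P'$, and a
point $x\in\Omega_\theta\cap\R^{P'}_{>0}$ satisfy (F2). By
Lemma~\ref{lem:matrix}(a) there is a clearing list, with sources
$j_1,\dots,j_\rho$. Let $b_t$ be the $Z'$-part of the $t$-th product. Since $H$
is weakly reversible and no reaction leaves $\Y_{P'}$, none enters it, so
$b_t\ne0$. Put $w'_i=1$ for $i\in Z'\setminus\{j_1,\dots,j_\rho\}$, and define
$w'_{j_t}=w'\cdot b_t$ successively for $t=\rho,\dots,1$. Each step uses only
entries already defined, and $w'>0$.

The vectors $b_t-e_{j_t}$ are independent, so they form a basis of $U_{Z'}$, and
$w'$ is orthogonal to them. Hence $w'\cdot x'_{Z'}=w'\cdot x_{Z'}=0$ for all
$x'\in\Omega_\theta$, which gives $Z'\subseteq Z$. Since $x\in\Omega_\theta$,
also $Z\subseteq Z'$.
\end{proof}

The proof also shows that all non-zero eigenvalues have negative real part at the
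stationary points in $\Omega_\theta\cap\R^P_{>0}$. So the purely imaginary
eigenvalues left open in \cite[Remark 4.13]{FWW} do not occur there.

\begin{example}
Add the competitive inhibition $X_5+X_2\rightleftharpoons X_6$ to the reversible
Michaelis-Menten network, and let $\k>0$. Take an SCC with $x_2+x_3+x_6=0$ and
positive totals of substrate and inhibitor. It is a segment, $Z=\{2,3,6\}$,
$\rho(Z)=2$, and $\Y_P$ is empty. As $\Gamma(G,Z)$ is strongly connected, we
have a TFPV for dimension one.

In contrast, consider the deficiency zero network
$X_1+X_3\rightleftharpoons X_2+X_3$, $2X_3\rightleftharpoons2X_4$. An SCC with
$x_3+x_4=0$ and $x_1+x_2>0$ is a segment of stationary points. Here
$|Z|-\rho(Z)=1$, but $\Gamma(G,Z)$ consists of two isolated nodes. So this
``almost TFPV'' is not a TFPV.
\end{example}

\section{Sharpness of the classification}\label{sec:sharp}

Throughout this section $q=0$. A network is \emph{conservative} if a positive
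vector is orthogonal to $S_G$.

\subsection{Networks of deficiency one}

A component of $W_s$ that is not a coordinate subspace occurs in
\cite[Subsection 3.1]{FWW} for a network of deficiency one that is not weakly
reversible. Even reversibility does not rescue Theorem~\ref{thm:main}(b).

\begin{theorem}\label{thm:one}
For each $k\ge2$ there is a reversible conservative network of deficiency one,
with $2k$ species and $s^*=1$, that has a positive TFPV $\widehat\k$ for
dimension $k$. No irreducible component of $W_k$ through $\widehat\k$ is a
coordinate subspace. At $\widehat\k$, every SCC other than $\{0\}$ contains a
$(k-1)$-dimensional manifold of positive equilibria.
\end{theorem}

\begin{proof}
Read indices modulo $2k$, put $v_i=e_{i+1}-e_i$, and take the reactions
\[
\one-v_{i+k}\ \rightleftharpoons\ \one-v_{i+k}+v_i,\qquad i=1,\dots,2k .
\]
For $k=2$ these are $X_i+X_{i+1}+2X_{i+2}\rightleftharpoons2X_{i+1}+2X_{i+2}$.
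The two complexes have zero sets $\{i+k+1\}$ and $\{i,i+k+1\}$, and for $k\ge2$
these $4k$ sets are distinct. The $v_i$ span $\one^\perp$, with the single
relation $\sum v_i=0$. So the deficiency is $4k-2k-(2k-1)=1$.

Let $\widehat\k$ be $1$ on the forward reactions and $\gamma=2/5$ on the backward
ones. For $x>0$ put
\[
\mu=x_1\cdots x_{2k},\qquad p_i=x_{i+1}/x_i,\qquad F_i=p_i+p_{i+k}.
\]
The net rate of the $i$-th pair is
\[
\frac{\mu(1-\gamma p_i)}{p_{i+k}}=\gamma\mu+\frac{\mu(1-\gamma F_i)}{p_{i+k}} .
\]
Using $\sum v_i=0$ and $\diag(x)\nabla F_i=p_iv_i+p_{i+k}v_{i+k}$, we obtain
\[
h(x,\widehat\k)=\diag(x)\sum_{i=1}^k
\frac{\mu\,(1-\gamma F_i)}{p_i\,p_{i+k}}\,\nabla F_i .
\]
Choose $x^*>0$ with $p_1=\dots=p_k=2$ and $p_{k+1}=\dots=p_{2k}=1/2$; this is
possible since the product of these ratios is $1$. Then $F_i(x^*)=1/\gamma$, and
the vectors $2v_i+\frac12v_{i+k}$, $1\le i\le k$, are independent. So near $x^*$
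the equations $F_1=\dots=F_k=1/\gamma$ define a manifold of stationary points of
dimension $k$. Furthermore,
\[
J(x^*)=-\gamma\mu\,\diag(x^*)\sum_{i=1}^k\nabla F_i\,\nabla F_i^\top
\]
is similar to a symmetric negative semidefinite matrix of rank $k$. Thus $x^*$ is
$k$-attracting. The $F_i$ are invariant under scaling of $x$, which gives the
claim on SCCs.

The only coordinate subspace containing $\widehat\k$ is $\R^m$, so it remains to
show $W_k\ne\R^m$. No non-empty siphon of $G$ is clearable: the last reaction of
a clearing list would enter $\Y_P$, and its reverse would leave it. By
Proposition~\ref{prop:face}, each positive $\k\in\Pi_k$ therefore has a positive
$k$-attracting point, at which $\rank J=k<\dim S_G$. Now
$h\colon\R^n_{>0}\times\R^m_{>0}\to S_G$ is a submersion, as its derivative in
$\k$ is onto. By the parametric form of Sard's theorem, the $\k>0$ that admit a
positive stationary point with $\rank J<\dim S_G$ form a null set. This set is
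semi-algebraic, so it lies in a proper subvariety. The rest of $\Pi_k$ lies in
the coordinate hyperplanes.
\end{proof}

\subsection{Dependence on the rate parameters}

The networks below are built by specifying a fast subnetwork $H$, and letting $G$
consist of the reactions of $H$ and their reverses. In each case the reaction
vectors, one for each reversible pair, are independent. Hence $G$ has deficiency
zero.

\begin{example}
The hypothesis in Theorem~\ref{thm:main}(d) cannot be dropped. Let $H$ be
\[
X_1+X_2\xrightarrow{\k_1}2X_1,\qquad X_1+X_2\xrightarrow{\k_2}X_3,\qquad
2X_1\xrightarrow{\k_3}X_4 .
\]
Its only admissible siphon is $Z=\{1\}$, with $s=3$ and $M=(\k_1-\k_2)x_2$. So
$\k\in\R^H_{>0}$ is a TFPV if and only if $\k_1<\k_2$.
\end{example}

In general, \eqref{eq:exact} can encode hard systems of polynomial inequalities.
Recall that $\exists\R$ is the class of problems reducible in polynomial time to
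the existential theory of the reals.

\begin{theorem}\label{thm:hard}
Let a reversible network $G$ of deficiency zero and a dimension $s$ be given.
\begin{enumerate}[(a)]
\item Deciding whether a given $\k\in\{0,1\}^m$ lies in $\Pi_s$ is
$\exists\R$-hard, even if $G$ is conservative and each complex has at most two
molecules.
\item For a given subnetwork $H$, deciding whether $\R^H_{>0}$ meets $\Pi_s$ is
$\mathrm{NP}$-complete, and deciding whether $\R^H_{>0}\subseteq\Pi_s$ is
$\mathrm{coNP}^{\mathrm{NP}}$-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Mn\"ev's theorem \cite{Mn} (see \cite{Mat}), it is $\exists\R$-hard to
decide whether there are points in the plane with prescribed non-zero
orientations of all triples. The points may be translated into the positive
quadrant. Expanding the determinants, we see that it is $\exists\R$-hard to
decide whether a system $g_j(a)<0$ has a solution $a>0$, where each $g_j$ is a
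sum of terms $\pm a_ia_{i'}$ with $i\neq i'$, and both signs occur.

Regard terms of different $g_j$ as different. For each $j$ and each term
$t=\pm a_ia_{i'}$ of $g_j$, let $H$ contain the following reactions, all with
rate parameter $1$:
\[
A_i+A_{i'}\rightleftharpoons D_t,\qquad 2X_j\to C_j,\qquad
\begin{cases}
X_j+D_t\to B_t&(\text{sign }-),\\
X_j+D_t\to X_j+I_t,\quad I_t\to X_j+B_t&(\text{sign }+).
\end{cases}
\]
In this order, each reversible pair of $G$ introduces a new species, which gives
the required independence. Mass is conserved if $A_i,X_j$ have mass $1$, if
$C_j,D_t,I_t$ have mass $2$, and if $B_t$ has mass $3$ or $1$ according to the
sign.

Let $Z$ be an admissible siphon. Only the binding and unbinding reactions lie on
cycles of $H$, so the reactant of every other reaction meets $Z$. Thus $Z$
contains the set $Z_0$ of all $X_j$ and $I_t$. It contains no $B_t$ or $C_j$,
since these are never sources. Suppose it contains some $A_i$ or $D_t$, and take
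the last such source in a clearing list. Its reaction is a binding or unbinding
with product in $\Y_P$, and the reverse reaction contradicts the siphon property.
So $Z=Z_0$. This set is a clearable siphon (list the $I_t$ first). It is
$s$-admissible for $s=n-|Z_0|-N=s^*+N$, where $N$ is the number of terms.

The stationary points in $\R^P_{>0}$ are given by $d_t=a_ia_{i'}$, with $a>0$
arbitrary. Write $w_j$ and $w_t$ for the weights of $X_j$ and $I_t$. The
inequalities $w^\top M<0$ say that, for each $j$,
\[
w_j<w_t\ \text{ for the positive terms $t$ of $g_j$},\qquad
\sum_{t\text{ positive}}d_tw_t<\sum_{t\text{ negative}}d_tw_j .
\]
They have a solution $w>0$ if and only if $g_j(a)<0$ for all $j$. Now apply
Lemma~\ref{lem:metzler}(a) and \eqref{eq:exact}.

(b) The first problem is in NP by Theorem~\ref{thm:main}(a). Take a formula in
conjunctive normal form with $b$ variables and at least one clause, and call some
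of the variables universal. Introduce a species $X_\ell$ for each literal $\ell$.
Let $H$ consist of
\[
X_u+X_{\neg u}\xrightarrow{\beta_u}B,\qquad
X_\ell+X_{\neg\ell}\xrightarrow{\alpha_\ell}2X_\ell+B,\qquad
\sum_{\ell\in C}X_\ell\to\sum_{\ell\in C}X_\ell+B,
\]
for each variable $u$, each literal $\ell$ of a universal variable, and each
clause $C$, respectively. Here $B$ stands for a new species in each reaction. Put
$s=n-b$, so that $s^*<s<n$.

Since $H$ has no cycles, an admissible siphon $Z$ meets every reactant. Being
clearable, it contains no $B$, and not both $X_u$ and $X_{\neg u}$. Declare
$\ell$ true if $X_\ell\in Z$. This is a satisfying assignment. Conversely, each
satisfying assignment gives an $s$-admissible siphon, cleared by the reactions of
the first kind. This proves NP-hardness.

The matrix $M$ is diagonal. Its entry for a true literal $\ell$ of the variable
$u$ is $(\alpha_\ell-\alpha_{\neg\ell}-\beta_u)x_{\neg\ell}$, where
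$\alpha_\ell=\alpha_{\neg\ell}=0$ if $u$ is not universal. By \eqref{eq:exact},
$\k\in\Pi_s$ if and only if some satisfying assignment has
$\alpha_\ell<\alpha_{\neg\ell}+\beta_u$ for all its true literals. For a
universal variable, this inequality always holds for at least one of the two
literals, and the parameters can be chosen so that it holds only for a prescribed
one. So $\R^H_{>0}\subseteq\Pi_s$ if and only if every assignment of the
universal variables extends to a satisfying one. That problem is
$\mathrm{coNP}^{\mathrm{NP}}$-complete \cite{Sto}.
\end{proof}

An admissible siphon is a certificate that can be checked in polynomial time.
Unless $\exists\R=\mathrm{NP}$, no criterion of this kind recognizes individual
TFPVs in deficiency zero. Unless the polynomial hierarchy collapses, none
recognizes the fast subnetworks for which all positive rate parameters are TFPVs.

\end{document}
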